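# NECESSARY AND SUFFICIENT CONDITIONS FOR QUANTILE ESTIMATION WITH ADAPTIVE IMPORTANCE SAMPLING

Claude

*Autonomous unpublished manuscript*

We determine when a quantile, unique or not, can be estimated consistently from an adaptive importance sample. We construct an estimator that converges almost surely whenever the sum of the sampling densities diverges almost everywhere under the target, and we show that no weaker condition on these densities suffices. For the estimators of Egloff and Leippold [*Ann. Statist.* **38** (2010) 1244–1278], we replace the sufficient bounds on the normalization function by an exact series criterion, and we give a data-driven normalization. We illustrate the results with Gaussian mean shifts.

**1. Introduction.** We give exact conditions for the strong consistency of quantile estimators under adaptive importance sampling. In an adaptive simulation, each sampling density is chosen in the light of the earlier samples. This can reduce the variance considerably, but the samples become dependent and their weights may degenerate.

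A second difficulty comes from the quantile itself. For a random variable $Y$ with distribution function $F$ and a level $\alpha\in(0,1)$, let

$$q_\alpha=\inf\{y\mid F(y)\ge\alpha\},\qquad q^\alpha=\sup\{y\mid F(y)\le\alpha\}.$$

If $q_\alpha<q^\alpha$, the sample quantile does not converge. For independent samples, Feldman and Tucker [6] restore convergence to $q_\alpha$ by lowering the rank of the order statistic. Egloff and Leippold [3] carry this over to adaptive importance sampling by means of a normalization function. They assume that the sampling parameters converge, that truncations are rare and that the weights have an envelope with enough moments. Their normalization must lie between two bounds, one of which involves an unknown variance. They do not show that any of these conditions is necessary.

Other work on adaptive quantile estimation includes [1, 13] and He, Jiang, Lam and Fu [8], who prove consistency and asymptotic normality when the estimating equation has a unique root. For expected values, Thijssen and Kappen [17] allow any adaptation, provided the weighted samples are uniformly bounded in $L_r$ for some $r>1$. The confidence bands of [12, 18] for the distribution function are valid without moment conditions, but they shrink only if the weights are well behaved.

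Our main result removes all assumptions on the weights and on the adaptation except one. If $\varphi_1,\varphi_2,\dots$ are the sampling densities, we require only that

$$\sum_{n=1}^\infty\varphi_n(x)=\infty\qquad\text{for almost every }x\text{ under the target}.\tag{1.1}$$

A single estimator then converges to $q_\alpha$ for every distribution of $Y$. If the target is nonatomic and a sequence of densities violates (1.1), then no estimator is consistent along that sequence. We also characterize the normalization functions, monotone or not, for which the estimators of [3] converge. Finally, we give a normalization computed from the data that attains the Kolmogorov–Erdős boundary.

The paper is organized as follows. Section 2 fixes the notation and Section 3 reviews the result of [3]. Section 4 states our results: Theorems 4.1 and 4.2 concern the normalization, and Theorems 4.3 and 4.4 concern (1.1). The first two rest on the martingale tests in Theorems 4.5 and 4.6. Section 5 gives applications, and Section 6 contains the proofs.

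**2. Setup and notation.** Let $P=\varphi\,d\lambda$ be a known target distribution on a measurable space $\mathcal X$. Let $Y=\Psi(X)$ with $X\sim P$, where the measurable function $\Psi:\mathcal X\to\mathbb R$ is known only through its values at the sample points. We fix $\alpha\in(0,1)$ and put $\beta=1-\alpha$.

A *sampling rule* chooses at step $n$ a probability density $\varphi_n$. The choice is a jointly measurable function of $x$ and of the record so far, which consists of the pairs $(X_i,Y_i)$, $i<n$, and auxiliary random numbers. The record generates the $\sigma$-field $\mathcal F_{n-1}$. Given $\mathcal F_{n-1}$, we draw $X_n\sim\varphi_n\,d\lambda$ and set

$$Y_n=\Psi(X_n),\qquad w_n=\varphi(X_n)/\varphi_n(X_n).$$

An *estimator* is a sequence of measurable functions of the record, with values in $[-\infty,\infty]$. For every rule and every measurable set $D$,

$$\mathbb E[w_n\mathbf 1_D(X_n)\mid\mathcal F_{n-1}]=P(D\cap\{\varphi_n>0\})\le P(D).\tag{2.1}$$

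The following assumption is in force only where stated.

ASSUMPTION 2.1. For some $\delta\in(0,2]$, almost surely $\sup_n\int(\varphi/\varphi_n)^{1+\delta}\,dP<\infty$.

It implies equality in (2.1) and $\sup_n\mathbb E[w_n^{2+\delta}\mid\mathcal F_{n-1}]<\infty$.

We write $\ell(u)=\log\log(u\vee e^e)$ and $\pi_j=j^{-1/2}e^{-j/2}$. In almost sure statements, the constants in $O(\cdot)$ may be random. Sums over $i$ run from $1$ to $n$.

**3. Review: Normalized quantile estimators.** Given a deterministic normalization $\nu=\nu(n)>0$, Egloff and Leippold consider $q_n=\inf\{y\mid F_n(y)\ge\alpha\}$ for three choices of $F_n$. With each we associate variables $\zeta_i(y)$ and a *margin* $b_n$.

| | $F_n(y)$ | $\zeta_i(y)$ | $b_n$ |
|---|---|---|---|
| $q_n^r$ | $1-\nu^{-1}\sum_i w_i\mathbf 1_{\{Y_i>y\}}$ | $w_i\mathbf 1_{\{Y_i>y\}}-\beta$ | $\beta(\nu-n)$ |
| $q_n^l$ | $\nu^{-1}\sum_i w_i\mathbf 1_{\{Y_i\le y\}}$ | $\alpha-w_i\mathbf 1_{\{Y_i\le y\}}$ | $\alpha(n-\nu)$ |
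| $q_n^s$ | $(\nu\sum_i w_i)^{-1}\sum_i w_i\mathbf 1_{\{Y_i\le y\}}$ | $w_i(\alpha-\mathbf 1_{\{Y_i\le y\}})$ | $\alpha n(1-\nu)$ |

Put $\rho_n=1$ in the first two cases and $\rho_n=n^{-1}\sum_iw_i$ in the third. Since $q_n>y$ is equivalent to $F_n(y)<\alpha$, we have

$$q_n>y\quad\Longleftrightarrow\quad\sum_i\zeta_i(y)>\rho_nb_n.\tag{3.1}$$

Under Assumption 2.1, $\zeta_i(y)$ has conditional mean $\alpha-F(y)$. We set

$$s_n^2=\sum_i\operatorname{Var}(\zeta_i(q_\alpha)\mid\mathcal F_{i-1}).$$

In [3], $\varphi_n=\varphi_{\theta_{n-1}}$ with $\theta_n\to\theta^*$. On compact parameter sets the likelihood ratio is bounded by a multiple of a function in $L_{p^*}(P)$, $p^*>1$, and the proof uses its continuity at $\theta^*$. These hypotheses imply Assumption 2.1. By dominated convergence, they also imply that $s_n^2/n$ has a limit, which we denote by $v^r$, $v^l$ or $v^s$.

Theorem 4.2 of [3] asserts that $q_n\to q_\alpha$ almost surely under conditions which imply, for large $n$,

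$$(1+\eta)\sigma\sqrt{2n\log\log n}\le b_n\le Kn^{1/2+\gamma},\qquad\eta>0,\quad\gamma<\tfrac12.\tag{3.2}$$

Here $\sigma>0$ equals $\sqrt{v^r}$, $\sqrt{v^l}$ and $\sqrt{v^l}+\alpha\sqrt{v^w}$, respectively, where $v^w$ is the limiting variance of the weights.¹ Minkowski's inequality gives $v^s\le\sigma^2$ in the third case.

¹ Equation (4.35) of [3] identifies $v^l$ with $v^r$. They differ in general, and we read each estimator with its own variance. For example, let $Y=X$ be uniform on $(0,1)$ and $\alpha=1/2$, and sample from the density equal to $1/2$ on the left half and $3/2$ on the right half. Then $v^l=3/4$, $v^r=1/12$ and $v^s=v^w=1/3$.

**4. Exact conditions for consistency.** We begin with the three estimators above and then remove the assumptions in two steps.

4.1. *Admissible normalizations.* Let $0<u_n\to\infty$ and $b_n\in\mathbb R$ be deterministic. For $j\ge1$, define

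$$K_j=\#\bigl\{\lfloor j\log u_n\rfloor\ \big|\ n\ge1,\ b_n\le\sqrt{ju_n}\bigr\},\qquad J(u,b)=\sum_{j=1}^\infty K_j\,\pi_j.\tag{4.1}$$

Thus $K_j$ counts the cells $[e^{k/j},e^{(k+1)/j})$ in which the margin falls to $\sqrt j$ standard deviations or below. Increasing $b$ decreases $J$. Changing finitely many $b_n$ does not affect whether $J$ is finite.

THEOREM 4.1. *Suppose Assumption 2.1 holds. Let $q_n$ be one of $q_n^r,q_n^l,q_n^s$, with an arbitrary normalization, and let $u_n\asymp n$ be deterministic.*

(i) *If $s_n^2\le u_n+O(n/\ell(n))$ almost surely, $J(u,b)<\infty$ and $b_n=o(n)$, then $q_n\to q_\alpha$ almost surely.*

(ii) *If $s_n^2=u_n+O(n/\ell(n))$ almost surely, $J(u,b)=\infty$ and $q_\alpha<q^\alpha$, then almost surely $q_n\ge q^\alpha$ infinitely often.*

(iii) *If $F$ is continuous at $q_\alpha$ and $\limsup b_n/n>0$, then $\liminf q_n<q_\alpha$ almost surely.*

Suppose the quantile is nonunique and $s_n^2=u_n+O(n/\ell(n))$. Then a margin $b_n=o(n)$ gives a consistent estimator if and only if $J(u,b)<\infty$. The restriction $b_n=o(n)$ is itself necessary when there is no atom at $q_\alpha$. For regular margins the criterion takes a familiar form.

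LEMMA 4.1. *Let $u_n=vn$ with $v>0$, and let $z_n=b_n/\sqrt{vn}\ge1$ be nondecreasing. Then $J(u,b)<\infty$ if and only if $\sum_n n^{-1}z_ne^{-z_n^2/2}<\infty$.*

Theorem 4.1 contains Theorem 4.2 of [3]: under (3.2), apply part (i) and Lemma 4.1 with $u_n=(1+\eta)\sigma^2n$. It goes further in several directions.

The margin given by $z_n^2=2\ell(n)+c\log\ell(n)$ is admissible exactly when $c>3$, and the upper bound in (3.2) becomes $o(n)$. For $q_n^s$ the correct constant is $\sqrt{v^s}$, which is $\sigma/2$ in the example of footnote 1.

Moreover, no lower bound of iterated logarithm type is necessary. Take $z_n^2=3\ell(n)$, except that $z_{m_k}^2=3\log(k+1)$ along an arbitrarily sparse sequence $(m_k)$. The exceptional points add at most $e^{j/3}$ to $K_j$, so $J$ remains finite.

4.2. *A data-driven normalization.* Theorem 4.1 requires a deterministic approximation of $s_n^2$. We can avoid this by using the observed quadratic variation.

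Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\psi(u)=O(\log u)$ and with $\psi(u)/\sqrt u$ nonincreasing for large $u$. Put

$$h(u)=\sqrt u\,\psi(u),\qquad I(\psi)=\int_1^\infty\psi(u)e^{-\psi(u)^2/2}\,\frac{du}u.$$

For instance, $I(\psi)<\infty$ if $\psi^2=2\ell+4\log\ell$. With the variables $\zeta_i$ and $s_n^2$ belonging to $q_n^r$, define

$$V_n(y)=\sqrt n+\sum_i\zeta_i(y)^2,\qquad q_n^\psi=\inf\Bigl\{y\ \Big|\ \sum_i\zeta_i(y)\le h(V_n(y))\Bigr\}.\tag{4.2}$$

This is $q_n^r$ with the normalization $n+h(V_n(y))/\beta$. We also put $W_n=2n+\sum_iw_i^2$, so that $V_n(y)\le W_n$.

THEOREM 4.2. (i) *Let $I(\psi)<\infty$. For every sampling rule, almost surely $q_n^\psi\le q_\alpha$ for all large $n$. Moreover, $q_n^\psi\to q_\alpha$ almost surely on the event*

$$\Bigl\{n^{-1}\sum_iw_i\to1,\quad h(W_n)=o(n)\Bigr\}.\tag{4.3}$$

*This event has probability one if $\sup_n\int(\varphi/\varphi_n)^\epsilon\,dP<\infty$ almost surely for some $\epsilon>0$.*

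(ii) *Let $I(\psi)=\infty$. If Assumption 2.1 holds, $\liminf s_n^2/n>0$ almost surely and $q_\alpha<q^\alpha$, then almost surely $q_n^\psi\ge q^\alpha$ infinitely often.*

Part (i) allows weights of infinite variance and parameters that do not converge.

4.3. *Quantile estimation under the coverage condition.* To get past (4.3), we must change the weights. On $\{\varphi>0\}$, let

$$S_n(x)=\sum_i\frac{\varphi_i(x)}{\varphi(x)},\qquad S_0=0.$$

We call $\mathcal C=\{S_\infty=\infty\ P\text{-almost everywhere}\}$ the *coverage event*. It is the event on which (1.1) holds. For an integer $t\ge2$, define

$$a_i(t)=\min\bigl\{1,\ w_i\,(t-S_{i-1}(X_i))^+\bigr\},\qquad N_{n,t}(D)=\sum_ia_i(t)\mathbf 1_D(X_i),\tag{4.4}$$

with $a_i(t)=0$ if $w_i=0$. A sample thus counts only until the cumulative density at its location has reached the level $t$.

Comparing a cumulative sum of densities with a level is an idea from the soft local times of Popov and Teixeira [14]. Sums of sampling densities also appear in adaptive multiple importance sampling [2, 11], where later densities are used to reweight earlier samples. In (4.4) only earlier densities enter, which preserves the martingale structure.

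Let $d_t=3\sqrt{t\log t}$, and set

$$t_n=\max\{t\ge2\mid N_{n,t}(\mathcal X)\ge t-d_t\},\qquad\tilde q_n=\inf\{y\mid N_{n,t_n}(\Psi>y)\le\beta t_n+d_{t_n}\}.\tag{4.5}$$

The maximum exists because $d_2>2$ and $N_{n,t}(\mathcal X)\le n$. No further evaluations of $\Psi$ are needed. We use the convention $q_{\alpha'}=-\infty$ for $\alpha'\le0$.

THEOREM 4.3. *Let the sampling rule and $\Psi$ be arbitrary. For every integer $m\ge1$, with probability at least $1-2m^{-5/4}$,*

$$q_{\alpha-9\sqrt{(\log t_n)/t_n}}\le\tilde q_n\le q_\alpha\qquad\text{for all }n\text{ with }t_n>m.\tag{4.6}$$

*Almost surely, $t_n\to\infty$ on $\mathcal C$ and $t_n$ is bounded off $\mathcal C$. In particular,*

$$\tilde q_n\to q_\alpha\qquad\text{almost surely on }\mathcal C.$$

No moment of the weights is assumed, and the sampling densities need not dominate the target. The converse is as follows.

THEOREM 4.4. *Fix a sampling rule of one of two types:*

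(a) *the sequence $(\varphi_n)$ is deterministic;*

(b) *$\lambda$ is Lebesgue measure on $\mathbb R^d$ and $\varphi_n(x)=\varphi(x)e^{\langle\theta_{n-1},x\rangle-\Lambda(\theta_{n-1})}$, with arbitrary adaptive parameters $\theta_n$.*

*An estimator that converges almost surely to $q_\alpha$ for every $\Psi$ with continuous $F$ exists if and only if $\mathbb P(\mathcal C)=1$ for every such $\Psi$.*

Every sequence of densities is produced by a rule of type (a). Hence, for nonatomic $P$, (1.1) is the weakest condition on that sequence which can guarantee consistency. For a fixed randomized rule outside (a) and (b), an estimator tailored to the rule may succeed without (1.1); see Section 5.2.

The estimator $\tilde q_n$ is not designed to reduce variance, but this is easily repaired. Fix $\psi$ with $I(\psi)<\infty$, and let $\hat q_n=\max\{q_n^\psi,\tilde q_n\}$. Let $q_n^0$ be the ordinary estimator, that is, $q_n^r$ with $\nu(n)=n$. Let $q_n^*$ be the point of $[\hat q_n-n^{-1/4},\hat q_n+n^{-1/4}]$ nearest to $q_n^0$, with $q_n^*=-\infty$ if $\hat q_n=-\infty$.

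COROLLARY 4.1. *Almost surely on $\mathcal C$, both $\hat q_n$ and $q_n^*$ converge to $q_\alpha$, and $|\hat q_n-q_\alpha|\le|q_n^\psi-q_\alpha|$ for large $n$. If Assumption 2.1 holds and $F$ has a positive derivative at $q_\alpha$, then almost surely $q_n^*=q_n^0$ for all large $n$.*

In the latter case $q_n^*$ inherits any central limit theorem that holds for $q_n^0$.

4.4. *Integral tests for martingales.* We now state the two results behind Theorems 4.1 and 4.2. For a martingale $M_n=\sum_i\xi_i$, write $[M]_n=\sum_i\xi_i^2$ and $\langle M\rangle_n=\sum_i\mathbb E[\xi_i^2\mid\mathcal F_{i-1}]$.

THEOREM 4.5. *Suppose $\sup_n\mathbb E[|\xi_n|^{2+\delta}\mid\mathcal F_{n-1}]<\infty$ almost surely for some $\delta\in(0,2]$. Let $u_n\asymp n$ and $b_n$ be deterministic, and let $\rho_n$ be random variables with $\rho_n=1+O(1/\ell(n))$. The following implications hold almost surely.*

(i) *If $J(u,b)<\infty$ and $\langle M\rangle_n\le u_n+O(n/\ell(n))$, then $M_n<\rho_nb_n$ for large $n$.*

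(ii) *If $J(u,b)=\infty$ and $\langle M\rangle_n=u_n+O(n/\ell(n))$, then $M_n>\rho_nb_n$ infinitely often.*

(iii) *If $I(\psi)=\infty$ and $\liminf\langle M\rangle_n/n>0$, then $M_n>h(\sqrt n+[M]_n)$ infinitely often.*

For monotone boundaries, tests of this kind are classical; see Erdős [4] and, for martingales, Jain, Jogdeo and Stout [9]. Our proof follows their methods. Covering numbers have been used in related problems by Weber [19] and by Khoshnevisan, Levin and Méndez-Hernández [10].

THEOREM 4.6. *Let $Z_i\ge-1$ be adapted with $\mathbb E[Z_i\mid\mathcal F_{i-1}]\le0$. Let $V_n\ge\sum_iZ_i^2$ and $V_n\to\infty$. If $I(\psi)<\infty$, then almost surely $\sum_iZ_i\le h(V_n)$ for all large $n$.*

The proof adapts the mixture of Sasai, Miyabe and Takemura [16], who assume predictable two-sided bounds on the increments. The method goes back to Robbins and Siegmund [15]. That a lower bound on the increments suffices for exponential inequalities is known from [5] and is used for importance weights in [18].

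**5. Applications.**

5.1. *Gaussian mean shifts.* The credit portfolio model of [3] has $P=N(0,\Sigma)$ and sampling distributions $N(\theta_{n-1},\Sigma)$. The idiosyncratic variables can be included as coordinates that are never shifted. With $\|\theta\|^2=\theta^\top\Sigma^{-1}\theta$, the coverage condition reads

$$\sum_n\exp\bigl(\theta_n^\top\Sigma^{-1}x-\tfrac12\|\theta_n\|^2\bigr)=\infty\qquad\text{for almost every }x.\tag{5.1}$$

Theorem 4.4(b) applies, so (5.1) is the exact condition for every tuning algorithm. Since $|\theta^\top\Sigma^{-1}x|\le\|\theta\|\|x\|$, it holds if $(\theta_n)$ has a bounded subsequence or if $\limsup\|\theta_n\|^2/\log n<2$. It fails if $\liminf\|\theta_n\|^2/\log n>2$.

Assumption 2.1 holds whenever $(\theta_n)$ is almost surely bounded. The conditional variance of $\zeta_i(q_\alpha)$ is a smooth function of the parameter. If it equals $v>0$ at $\theta^*$ and $\theta_n=\theta^*+O(1/\ell(n))$, then the exact criterion of Theorem 4.1 applies with $u_n=vn$.

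5.2. *Two examples.* First, let $Y=X$ be uniform on $(0,1)$ and $\alpha=3/4$. If $n$ is a square, take $\varphi_n=1$. Otherwise take $\varphi_n=2(1-2^{-n})$ on $(0,1/2)$ and $\varphi_n=2^{1-n}$ on $[1/2,1)$. Only finitely many of the latter samples fall in the right half, so

$$n^{-1}\sum_iw_i\mathbf 1_{\{Y_i\le y\}}\to\min(y,1/2),\qquad 0\le y\le1.$$

For every margin $b_n=o(n)$, the estimators $q_n^r,q_n^l,q_n^s$ therefore tend to $1/4$, $+\infty$ and $3/8$. The squares ensure coverage, so $\tilde q_n\to3/4$.

Second, let $P=N(0,1)$. Draw independent $\mu_n\sim N(0,1-4^{-n})$ and let $\varphi_n$ be the density of $N(\mu_n,4^{-n})$. For each $x$, almost surely $|\mu_n-x|>2^{-n/2}$ for large $n$, and then $\varphi_n(x)\le2^n\exp(-2^{n-1})$. Coverage fails. Yet the $X_n$ are independent with law $P$, so the estimator of [6] is consistent. Theorem 4.4 therefore does not extend to all randomized rules.

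**6. Proofs.** We use three results from Hall and Heyde [7].

(T1) *Chow's strong law* (a consequence of Theorem 2.18). Let $\eta_n$ be martingale differences and $1<r\le2$. If $\sup_n\mathbb E|\eta_n|^r<\infty$, or if $\sup_n\mathbb E[|\eta_n|^r\mid\mathcal F_{n-1}]<\infty$ almost surely, then $\sum_i\eta_i=o(n^\kappa)$ almost surely for every $\kappa>1/r$.

(T2) *Skorokhod embedding* (Theorem A.1). After enlarging the probability space, a square integrable martingale $M_n=\sum_i\xi_i$ can be written as $B(T_n)$. Here $B$ is a Brownian motion and $T_n=\sum_i\tau_i$ with $\tau_i\ge0$. The $\tau_i-\xi_i^2$ are martingale differences for a suitable filtration, and $\mathbb E\tau_i^r\le c_r\mathbb E|\xi_i|^{2r}$ for $r\ge1$.

(T3) *Conditional Borel–Cantelli lemma* (Corollary 2.3). Adapted events $A_n$ occur only finitely often, almost surely on $\{\sum_n\mathbb P(A_n\mid\mathcal F_{n-1})<\infty\}$.

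We fix $\kappa\in(2/(2+\delta),1)$. Under Assumption 2.1, (T1) gives almost surely

$$\sum_iw_i=n+o(n^\kappa),\qquad\sum_iw_i^2=O(n),\qquad\max_{i\le n}w_i^2=o(n^\kappa).\tag{6.1}$$

Below, $\bar\Phi$ is the standard normal tail function, and $c,c'$ are positive constants that may change from line to line.

6.1. *Proof of Lemma 4.1.* If $(z_n)$ is bounded, both series diverge. Otherwise let $n_j=\#\{n\mid z_n^2\le j\}$. For $n\ge j$, consecutive values of $j\log(vn)$ differ by at most one. Hence

$$K_j=j\sum_{n\le n_j}\frac1n+O(j\log(j+1)).$$

So $J<\infty$ if and only if $\sum_nn^{-1}\sum_{j\ge z_n^2}j\pi_j<\infty$. The inner sum is of exact order $z_ne^{-z_n^2/2}$. □

6.2. *Proof of Theorem 4.5.* We first treat Brownian motion.

LEMMA 6.1. *Let $C\ge1$ and $\epsilon_n=C/\ell(u_n)$. Almost surely:*

(i) *if $J(u,b)<\infty$, then for large $n$ we have $b_n>0$ and $B(t)<e^{-\epsilon_n}b_n$ for all $t\le u_ne^{\epsilon_n}$;*

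(ii) *if $J(u,b)=\infty$, then for infinitely many $n$ we have $B(t)>e^{\epsilon_n}b_n^+$ whenever $|\log(t/u_n)|\le\epsilon_n$.*

PROOF. Let $\mathcal I$ be the set of pairs $(j,k)$ such that $k=\lfloor j\log u_n\rfloor$ for some $n$ with $b_n\le\sqrt{ju_n}$. We call such an $n$ a witness. Each pair has finitely many witnesses, and $J=\sum_{(j,k)\in\mathcal I}\pi_j$. Constants may depend on $C$.

(i) Every $K_j$ is finite, so $b_n/\sqrt{u_n}\to\infty$. Suppose the claim fails at a large $n$. Put $j=\lceil b_n^2/u_n\rceil$ and $k=\lfloor j\log u_n\rfloor$, so that $n$ witnesses $(j,k)$. The law of the iterated logarithm gives $j\le3\ell(u_n)$, whence $\epsilon_n\le3C/j$. Therefore the event

$$G_{j,k}=\Bigl\{\sup_{t\le e^{(k+1+3C)/j}}B(t)\ge e^{-3C/j}\sqrt{(j-1)e^{k/j}}\Bigr\}$$

occurs. By reflection, $\mathbb P(G_{j,k})=2\bar\Phi(x)$ with

$$x^2=(j-1)e^{-(1+9C)/j}\ge j-2-9C.$$

Thus $\mathbb P(G_{j,k})\le c\pi_j$, and only finitely many $G_{j,k}$ with $(j,k)\in\mathcal I$ occur.

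(ii) The pairs with $k/j<e^{j/4}$ contribute at most $c\sum_jje^{j/4}\pi_j<\infty$ to $J$. We remove them from $\mathcal I$. A witness of a remaining pair has $\ell(u_n)\ge j/4$, so $\epsilon_n\le4C/j$. With $s=k/j$ and $L=4C+1$, let

$$E_{j,k}=\bigl\{B(t)>e^{L/j}\sqrt{je^s}\ \text{ for all }t\in[e^{s-L/j},e^{s+L/j}]\bigr\}.$$

On $E_{j,k}$, every witness of $(j,k)$ has the required property. It suffices to show that infinitely many of these events occur.

To bound $\mathbb P(E_{j,k})$ from below, we may take $s=0$ by scaling. The event

$$B(e^{-L/j})\ge e^{L/j}\sqrt j+j^{-1/2}$$

has probability $\bar\Phi(x)$ with $x^2\le j+c$. The remaining time interval has length $O(1/j)$, so with probability bounded below the subsequent increments stay above $-j^{-1/2}$. Hence $\mathbb P(E_{j,k})\ge c\pi_j$.

Next, $E_{j,k}\subset\{U(s)>\sqrt j\}$, where $U(s)=e^{-s/2}B(e^s)$. Take two pairs with $j\le j'$ and put $\Delta=|s-s'|$. Then $U(s)$ and $U(s')$ are standard normal with correlation $\varrho=e^{-\Delta/2}$.

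If $\Delta\ge2\log(2j')$, then $\varrho\le1/(2j')$. The joint density is at most $c\exp(-(x^2+y^2)/(2+2\varrho))$. Since $j/(1+\varrho)\ge j-1/2$, and likewise for $j'$, we obtain

$$\mathbb P(E_{j,k}\cap E_{j',k'})\le c\pi_j\pi_{j'}.\tag{6.2}$$

If $\Delta<2\log(2j')$, we consider $U(s)+U(s')$. The same probability is at most $\bar\Phi(x)$, where

$$x^2=\frac{(\sqrt j+\sqrt{j'})^2}{2(1+\varrho)}\ge\frac{3j+j'}4\Bigl(1+\frac{1-\varrho}2\Bigr)\ge j+\frac{j'-j}4+\frac{j'(1-\varrho)}8.$$

As $1-\varrho\ge(\Delta\wedge1)/4$, this gives

$$\mathbb P(E_{j,k}\cap E_{j',k'})\le\pi_j\,e^{-(j'-j)/8}\,e^{-j'(\Delta\wedge1)/64}.\tag{6.3}$$

For fixed $j,k,j'$, the sum of the last factor over the relevant $k'$ is at most

$$\sum_{k'\in\mathbb Z}e^{-|k'-j's|/64}+(4j'\log(2j')+1)e^{-j'/64}\le c.$$

So the bounds (6.3), summed over $k'$ and $j'\ge j$, total at most $c\pi_j$.

Let $\mathcal J\subset\mathcal I$ be finite with $\mu=\sum_{\mathcal J}\pi_j\ge1$, and let $Z$ count the events indexed by $\mathcal J$ that occur. We have shown that $\mathbb EZ\ge c\mu$ and $\mathbb EZ^2\le c'\mu^2$. Thus $\mathbb P(Z>0)\ge c^2/c'$. Since $\mathcal J$ can be chosen to avoid any finite set, infinitely many $E_{j,k}$ occur with positive probability.

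Finally, $j\le4\log s$, so only finitely many pairs have $s$ below a given bound. The event in question therefore belongs to the tail $\sigma$-field of $B$, which is trivial. □

We turn to the theorem. For an integer $L$, replace $\xi_n$ by zero whenever $\mathbb E[|\xi_n|^{2+\delta}\mid\mathcal F_{n-1}]>L$. This changes nothing on an event whose probability tends to one as $L\to\infty$. We may therefore assume that these conditional moments are bounded by a constant. By (T2), and by (T1) with $r=1+\delta/2$,

$$M_n=B(T_n),\qquad T_n=[M]_n+o(n^\kappa)=\langle M\rangle_n+o(n^\kappa),\qquad\xi_n^2=o(n^\kappa).\tag{6.4}$$

Parts (i) and (ii) now follow from Lemma 6.1, which holds simultaneously for all integers $C$.

For (iii), let $V_n=\sqrt n+[M]_n$, which is increasing and of exact order $n$. Apply Lemmas 4.1 and 6.1(ii) with $u_m=m$ and $b_m=h(m)$. For infinitely many $m$, we get $B(t)>h(m)$ whenever $|\log(t/m)|\le1/\ell(m)$. For such a large $m$, let $n$ be the last index with $V_n\le m$. By (6.4), $T_n=m+o(m^\kappa)$. Hence $M_n>h(m)\ge h(V_n)$. □

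6.3. *Proof of Theorem 4.6.* The proof uses only that $\psi\ge1$ is nondecreasing and $I(\psi)<\infty$. Replacing $\psi$ by $\min(\psi,2\sqrt\ell)$ preserves these properties, so we may assume $\psi\le2\sqrt\ell$. Monotonicity gives $\psi(u)e^{-\psi(u)^2/2}\log u\le I(\psi)$, so $\psi\ge\sqrt\ell$ for large $u$.

Choose $u_0$ such that $\gamma(u)=\psi(u)/\sqrt u\le1/2$ for $u\ge u_0$. Choose a nondecreasing function $1\le A(u)\to\infty$ with $\int_1^\infty A\psi e^{-\psi^2/2}\,du/u<\infty$. Then

$$\mathcal E_n=\int_{u_0}^\infty\prod_{i=1}^n(1+\gamma(u)Z_i)\,A(u)\psi(u)e^{-\psi(u)^2/2}\,\frac{du}u$$

is a nonnegative supermartingale, and so it is almost surely bounded.

For $x\ge-\gamma\ge-1/2$, we have $\log(1+x)\ge x-x^2(\frac12+\gamma)$. With $M=\sum_iZ_i$ and $V=V_n$, the product is therefore at least

$$\exp(\gamma M-\gamma^2V/2-\gamma^3V).$$

Suppose that $V$ is large and $M>h(V)$. For $u\in[V-V/\psi(V),V]$, we have $\sqrt{V/u}-1\le1/\psi(V)$, and so

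$$\gamma M-\frac{\gamma^2V}2-\frac{\psi(u)^2}2\ge-\frac{\psi(u)^2}2\Bigl(\sqrt{V/u}-1\Bigr)^2\ge-\frac12.$$

On the same interval, $\gamma^3V\le1/2$, $\psi(u)\ge\psi(V)/3$ and $u\ge V/2$. Integrating over it yields $\mathcal E_n\ge A(V_n/2)/(3e)$. This can happen only finitely often. □

6.4. *Proof of Theorem 4.1.* By (6.1), $\rho_n=1+o(n^{\kappa-1})$. By (T1), for each $y$,

$$n^{-1}\sum_i\zeta_i(y)\to\alpha-F(y)\qquad\text{almost surely}.\tag{6.5}$$

The martingale $M_n=\sum_i\zeta_i(q_\alpha)-n(\alpha-F(q_\alpha))$ satisfies the moment condition of Theorem 4.5, and $\langle M\rangle_n=s_n^2$.

(i) Since $F(q_\alpha)\ge\alpha$, Theorem 4.5(i) gives $\sum_i\zeta_i(q_\alpha)\le M_n<\rho_nb_n$ for large $n$. By (3.1), $q_n\le q_\alpha$. For $y<q_\alpha$, the limit in (6.5) is positive while $\rho_nb_n=o(n)$, so $q_n>y$ for large $n$.

(ii) Here $F=\alpha$ on $[q_\alpha,q^\alpha)$. By (2.1), almost surely no sample with positive weight has $Y_i\in(q_\alpha,q^\alpha)$. Hence

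$$\zeta_i(y)=\zeta_i(q_\alpha)\qquad\text{for all }y\in[q_\alpha,q^\alpha).\tag{6.6}$$

Theorem 4.5(ii) and (3.1) give $q_n\ge q^\alpha$ infinitely often.

(iii) By continuity, there is $y<q_\alpha$ with $\alpha-F(y)<\limsup b_n/n$. By (6.5) and (3.1), $q_n\le y$ infinitely often. □

6.5. *Proof of Theorem 4.2.* (i) By (2.1), Theorem 4.6 applies to $Z_i=\zeta_i(q_\alpha)$ and $V_n=V_n(q_\alpha)$. It shows that $q_n^\psi\le q_\alpha$ for large $n$.

Fix a rational $y<q_\alpha$. Theorem 4.6 also applies to $Z_i=w_i\mathbf 1_{\{Y_i\le y\}}-F(y)$ and $V_n=W_n$. On the event (4.3), we obtain for large $n$

$$\sum_i\zeta_i(y)\ge\sum_iw_i-nF(y)-h(W_n)-n\beta=n(\alpha-F(y))+o(n)>h(W_n).$$

For all $y'\le y$, it follows that $\sum_i\zeta_i(y')>h(W_n)\ge h(V_n(y'))$. Thus $q_n^\psi\ge y$.

Under the stated moment condition, we may take $\epsilon\le1$. Then (T1) with $r=1+\epsilon$ gives $\sum_iw_i=n+o(n^{\kappa'})$ for some $\kappa'<1$. Consequently $\max_{i\le n}w_i=o(n^{\kappa'})$ and $W_n=o(n^{1+\kappa'})$, which implies (4.3).

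(ii) Write $M=\sum_i\zeta_i(q_\alpha)$, $V=V_n(q_\alpha)$ and $w^*=\max_{i\le n}w_i$. By Theorem 4.5(iii), $M>h(V)$ for infinitely many $n$. By (6.1) and $V\asymp n$, also $w^*h(V)/V\le1$ for large $n$. Fix a large $n$ with both properties.

For $y<q_\alpha$, put $R=\sum_iw_i\mathbf 1_{\{y<Y_i\le q_\alpha\}}$. Then $\sum_i\zeta_i(y)=M+R$ and $V_n(y)\le V+w^*R$. Since $h$ is increasing and $h(u)/u$ is eventually nonincreasing,

$$h(V_n(y))\le h(V)+w^*R\,h(V)/V\le h(V)+R<M+R.$$

Together with (6.6), this shows that the inequality in (4.2) fails for every $y<q^\alpha$. □

6.6. *Proof of Theorem 4.3.* Fix $t$ and a measurable set $D$. With $r_i=\varphi_i/\varphi$,

$$\mathbb E[a_i(t)\mathbf 1_D(X_i)\mid\mathcal F_{i-1}]=\int_D\min\{r_i,(t-S_{i-1})^+\}\,dP=\int_D(S_i\wedge t-S_{i-1}\wedge t)\,dP.$$

These terms telescope. The compensator of $N_{n,t}(D)$ is therefore

$$C_{n,t}(D)=\int_D(S_n\wedge t)\,dP\le tP(D).\tag{6.7}$$

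For $a\in[0,1]$ and real $\gamma$, we have $e^{\gamma a}\le1+(e^\gamma-1)a$. Hence

$$\exp\bigl(\gamma N_{n,t}(D)-(e^\gamma-1)C_{n,t}(D)\bigr)$$

is a nonnegative supermartingale in $n$, started at one. Take $\gamma=\pm d_t/(2t)$. Then $|\gamma|\le1$, so $e^\gamma-1\le\gamma+\gamma^2$. For either sign, the maximal inequality and (6.7) give

$$\mathbb P\Bigl(\sup_n\pm\bigl(N_{n,t}(D)-C_{n,t}(D)\bigr)\ge d_t\Bigr)\le e^{-|\gamma|d_t+\gamma^2t}=t^{-9/4}.\tag{6.8}$$

Let $\alpha_t=\alpha-3d_t/t$ and $D_t=\{\Psi<q_{\alpha_t}\}$. If $\alpha_t>0$, then $P(D_t)\le\alpha_t$. Outside an event of probability at most $\sum_{t>m}2t^{-9/4}\le2m^{-5/4}$, we have for all $t>m$ and all $n$

$$N_{n,t}(\Psi>q_\alpha)<\beta t+d_t,\qquad N_{n,t}(D_t)<\alpha_tt+d_t\quad\text{if }\alpha_t>0.$$

Let $t=t_n>m$. The first inequality gives $\tilde q_n\le q_\alpha$. If $\alpha_t>0$ and $y<q_{\alpha_t}$, the second inequality and the definition of $t_n$ give

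$$N_{n,t}(\Psi>y)\ge N_{n,t}(\mathcal X)-N_{n,t}(D_t)>t-\alpha_tt-2d_t=\beta t+d_t.$$

Thus $\tilde q_n\ge q_{\alpha_t}$, which proves (4.6).

By (6.8) and the Borel–Cantelli lemma, almost surely

$$\sup_n|N_{n,t}(\mathcal X)-C_{n,t}(\mathcal X)|<d_t\qquad\text{for all large }t.$$

On $\mathcal C$, monotone convergence gives $C_{n,t}(\mathcal X)\uparrow t$. Each large $t$ then satisfies the condition in (4.5) for all large $n$, so $t_n\to\infty$.

Off $\mathcal C$, we have $t^{-1}\int(S_\infty\wedge t)\,dP\to P(S_\infty=\infty)<1$. No large $t$ ever satisfies the condition, so $t_n$ is bounded.

The last assertion follows from (4.6), by letting $m\to\infty$ and using the left continuity of $\alpha\mapsto q_\alpha$. □

6.7. *Proof of Theorem 4.4.* Sufficiency is Theorem 4.3. Suppose that $F$ is continuous and $\mathbb P(\mathcal C)<1$. We first find a deterministic set $R\subset\{\varphi>0\}$ such that

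$$P(R)>0,\qquad\mathbb P\Bigl(\int_RS_\infty\,dP<\infty\Bigr)>0.\tag{6.9}$$

In case (a), take $R=\{S_\infty\le L\}$ with $L$ large.

In case (b), $S_\infty$ extends to a convex function from $\mathbb R^d$ to $[0,\infty]$. Off $\mathcal C$, the convex set on which it is finite has positive $P$-measure. The boundary of a convex set is Lebesgue null, so this set contains a closed cube with rational vertices and positive $P$-measure. On that cube, $S_\infty$ is bounded by its largest value at a vertex. There are countably many such cubes, so one of them, intersected with $\{\varphi>0\}$, satisfies (6.9).

Since $P(\Psi=q_\alpha)=0$, we may shrink $R$ so that it lies in $\{\Psi<q_\alpha\}$ or in $\{\Psi>q_\alpha\}$. We have

$$\sum_n\mathbb P(X_n\in R\mid\mathcal F_{n-1})=\int_RS_\infty\,dP.$$

By (T3), there is an integer $m$ such that, with positive probability, fewer than $m$ samples ever fall in $R$. As $F$ is continuous, we can split $R$ into $m$ sets of positive $P$-measure. With positive probability, one fixed set $A$ among them is never visited.

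Define $\Psi'=2q_\alpha-\Psi$ on $A$ and $\Psi'=\Psi$ elsewhere. Its distribution function is continuous and takes the value $\alpha\pm P(A)$ at $q_\alpha$. Its lower $\alpha$-quantile therefore differs from $q_\alpha$.

By induction on $n$, the laws of the record under $\Psi$ and $\Psi'$ agree on the event that $X_1,\dots,X_n\notin A$. They consequently agree on the event that $A$ is never visited, which has positive probability. On that event an estimator cannot converge almost surely to both quantiles. □

6.8. *Proof of Corollary 4.1.* On $\mathcal C$, Theorems 4.2 and 4.3 give $\max\{q_n^\psi,\tilde q_n\}\le q_\alpha$ for large $n$, and $\tilde q_n\to q_\alpha$. This proves the first statement.

Now suppose that Assumption 2.1 holds and $F'(q_\alpha)>0$. By Fatou's lemma, $\liminf\varphi/\varphi_n<\infty$ $P$-almost everywhere, so $\mathbb P(\mathcal C)=1$.

Put $y_k^\pm=q_\alpha\pm2^{-k/3}$. After localizing as in Section 6.2, the conditional variances of $\zeta_i(y)$ are bounded uniformly in $i$ and $y$. Doob's inequality and the Borel–Cantelli lemma give, for large $k$,

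$$\max_{n<2^{k+1}}\Bigl|\sum_i\zeta_i(y_k^\pm)-n(\alpha-F(y_k^\pm))\Bigr|\le2^{3k/5}.$$

For $2^k\le n<2^{k+1}$, we have $n|\alpha-F(y_k^\pm)|\ge c2^{2k/3}$. Also $h(W_n)=O(\sqrt n\log n)$ by (6.1). Hence

$$\sum_i\zeta_i(y_k^+)<0,\qquad\sum_i\zeta_i(y_k^-)>h(W_n).$$

It follows that $y_k^-\le q_n^\psi\le q_n^0\le y_k^+$. Since also $q_n^\psi\le\hat q_n\le q_\alpha$, we get $|\hat q_n-q_n^0|=O(n^{-1/3})$. Therefore $q_n^*=q_n^0$ for large $n$. □

**References**

[1] Bardou, O., Frikha, N. and Pagès, G. (2009). Computing VaR and CVaR using stochastic approximation and adaptive unconstrained importance sampling. *Monte Carlo Methods Appl.* **15** 173–210.

[2] Cornuet, J.-M., Marin, J.-M., Mira, A. and Robert, C. P. (2012). Adaptive multiple importance sampling. *Scand. J. Stat.* **39** 798–812.

[3] Egloff, D. and Leippold, M. (2010). Quantile estimation with adaptive importance sampling. *Ann. Statist.* **38** 1244–1278.

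[4] Erdős, P. (1942). On the law of the iterated logarithm. *Ann. of Math.* **43** 419–436.

[5] Fan, X., Grama, I. and Liu, Q. (2015). Exponential inequalities for martingales with applications. *Electron. J. Probab.* **20**.

[6] Feldman, D. and Tucker, H. G. (1966). Estimation of non-unique quantiles. *Ann. Math. Statist.* **37** 451–457.

[7] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[8] He, S., Jiang, G., Lam, H. and Fu, M. C. Adaptive importance sampling for efficient stochastic root finding and quantile estimation. arXiv:2102.10631.

[9] Jain, N. C., Jogdeo, K. and Stout, W. F. (1975). Upper and lower functions for martingales and mixing processes. *Ann. Probab.* **3** 119–145.

[10] Khoshnevisan, D., Levin, D. A. and Méndez-Hernández, P. J. (2006). Exceptional times and invariance for dynamical random walks. *Probab. Theory Related Fields* **134** 383–416.

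[11] Marin, J.-M., Pudlo, P. and Sedki, M. Consistency of the adaptive multiple importance sampling. arXiv:1211.2548.

[12] Mineiro, P. and Howard, S. Time-uniform confidence bands for the CDF under nonstationarity. arXiv:2302.14248.

[13] Pan, Q., Byon, E., Ko, Y. M. and Lam, H. (2020). Adaptive importance sampling for extreme quantile estimation with stochastic black box computer models. *Naval Res. Logist.* **67** 524–547.

[14] Popov, S. and Teixeira, A. (2015). Soft local times and decoupling of random interlacements. *J. Eur. Math. Soc.* **17** 2545–2593.

[15] Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* **41** 1410–1429.

[16] Sasai, T., Miyabe, K. and Takemura, A. Erdős–Feller–Kolmogorov–Petrowsky law of the iterated logarithm for self-normalized martingales: A game-theoretic approach. arXiv:1504.06398.

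[17] Thijssen, S. and Kappen, H. J. Consistent adaptive multiple importance sampling and controlled diffusions. arXiv:1803.07966.

[18] Waudby-Smith, I., Wu, L., Ramdas, A., Karampatziakis, N. and Mineiro, P. Anytime-valid off-policy inference for contextual bandits. arXiv:2210.10768.

[19] Weber, M. (1990). The law of the iterated logarithm on subsequences—characterizations. *Nagoya Math. J.* **118** 65–97.
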